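\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The Dirac neutrino mass from the top, bottom and tau masses\\
in five-dimensional quark-lepton unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung showed by numerical examples that five-dimensional
$SU(4)_{\rm PS}\otimes SU(2)^3$ unification gives a Dirac neutrino mass scale of $0.07$--$1$ eV if its unconventionally charged chiral fermions weigh $200$--$300$ GeV. Such fermions are now excluded. We keep the same multiplets and construct an anomaly-free model whose massless fermions are exactly those of the Standard Model plus right-handed neutrinos. The unconventional fermions become vector-like. For any nodeless profile of the $SU(2)_R$-breaking bulk mass, with maximum $K$, we derive
$m_\nu>m_\tau(m_b/m_t)^3[M/(2K+2M)]^3$,
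where $M$ is the mass of the lightest unconventional quark. With one alignment condition and a common domain wall shape, we obtain $m_\nu=C\,m_\tau(m_b/m_t)^6$, with $1.61<C<2.63$ for every symmetric concave wall. This gives $0.037$--$0.060$ eV without any input on the new fermions, to be compared with the observed atmospheric scale of $0.050$ eV. Like Hung's, these results hold at tree level and concern the overall scales of the mass matrices.
\end{abstract}
\maketitle

\section{Introduction}

Can the mass of the neutrino be read off from the masses of the charged fermions? Quark-lepton unification \cite{PS} ties $m_b$ to $m_\tau$ \cite{BEGN}, and a group-theoretical factor of three ties $m_s$ to $m_\mu$ \cite{GJ}. The same reasoning puts a Dirac neutrino near the top quark, twelve orders of magnitude too high. An extra dimension offers a way out, because Yukawa couplings then depend exponentially on the parameters which localize the fermions \cite{AS,GN,KT}.

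Hung \cite{Hung}, building on Ref.~\cite{H2}, applied this idea to the petite unification group \cite{HBB,BH}
\be
G=SU(4)_{\rm PS}\otimes SU(2)_L\otimes SU(2)_R\otimes SU(2)_H\,.
\ee
After $m_t$, $m_b$ and $m_\tau$ are fitted, one parameter remains in his analysis. Six numerical examples show that it correlates the neutrino mass with the masses of new, unconventionally charged fermions. Adibzadeh and Hung \cite{AH} carried the construction over to $SU(4)_{\rm PS}\otimes SU(3)^2$.

In both models six new quarks take their masses from electroweak breaking. They would multiply the gluon-fusion amplitude of a standard Higgs boson by about seven, and even a single extra family is ruled out \cite{SM4}. The correlation therefore cannot be used as it stands.

Other low-scale Pati-Salam models avoid such fermions but do not compute the neutrino mass. Chacko, Hall and Perelstein \cite{CHP} break $SU(4)$ by boundary conditions and forbid the neutrino Yukawa coupling by a symmetry. Fileviez P\'erez and Wise \cite{FW} use an inverse see-saw with a free lepton-number-violating parameter. So do Hall, Manzari and Murgui \cite{HMM}, who recently inferred a low unification scale from the charged fermion masses.

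This paper improves on Ref.~\cite{Hung} in three ways. The unconventional chiral fermions are removed. The numerical correlation is replaced by an inequality valid for arbitrary nodeless profiles, whose coefficient is optimal to $4\%$. Finally, in the most economical scenario the neutrino mass is confined to a window of a factor $1.6$ instead of $14$, without assuming the mass of any new particle. The price is a compactification scale of tens of TeV or more, and the loss of the petite unification prediction for $\sin^2\theta_W$.

Several ingredients are borrowed. Splitting multiplets with two orbifold parities goes back to Kawamura \cite{Kaw}, and was used for $SU(4)$ in Ref.~\cite{CHP}. Bulk masses proportional to broken generators appear in Ref.~\cite{KL}. That the top quark can have a light partner with mixed boundary conditions is known from Ref.~\cite{AgS}. We are not aware of earlier work containing the parity assignment (\ref{par}) or the relations (\ref{bound}) and (\ref{sixth}).

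The plan is as follows. We first collect the facts needed about fermions on an interval. We then construct the model and link its quark and lepton wave functions. After that we derive the mass relations, evaluate them, and discuss their limits.

\section{Boundary conditions, quark-lepton unification and wave functions}

\subsection{Zero modes and massive towers on an interval}
\label{modes}

Let the extra dimension be the flat orbifold $S_1/(Z_2\times Z_2')$, with $0\le y\le L$. The first Kaluza-Klein gluon has mass $M_c=\pi/L$. A fermion with bulk mass $m(y)$ has modes obeying
$(\partial_y+m)f_L=Mf_R$ and $(-\partial_y+m)f_R=Mf_L$.
At each end one chirality is even, while the other is odd and vanishes.

We call $f$ the chirality which is even at $y=0$, and define
\be
W(y)=\pm\int_0^y m(y')\,dy'\,,
\label{Wdef}
\ee
with the upper sign if $f$ is left-handed. Let $g$ be the other chirality multiplied by the same sign. Then
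\be
f'+W'f=Mg\,,\quad -g'+W'g=Mf\,,\quad g(0)=0\,.
\label{modeeq}
\ee
There are two cases.

\begin{itemize}
\item If $f$ is also even at $y=L$, there is a chiral zero mode
\be
\xi(y)=\xi(0)\,e^{-W(y)}\,,\qquad \int_0^L\xi^2dy=1\,.
\ee

\item If $f(L)=0$, there is no zero mode, only a tower of Dirac fermions. The lowest mass is given by the Rayleigh principle,
\be
M^2=\min_{g(0)=0}\frac{\int_0^L(g'-W'g)^2dy}{\int_0^Lg^2dy}\,.
\label{ray}
\ee
\end{itemize}

We need two properties of the second case. First,
\be
W'\le0\ \text{everywhere}\quad\Longrightarrow\quad M\ge M_c/2\,.
\label{heavy}
\ee
To see this, put $\tan\theta=-g/f$. Equation (\ref{modeeq}) gives $\theta'=M+W'\sin2\theta$. The angle must rise from $0$ to $\pi/2$, and in that range $\theta'\le M$.

Second, for $W=cy/L$ with $c>1$, the nodeless solution is $f=\sinh[q(1-y/L)]$, with
\be
q\coth q=c\,,\qquad ML=\frac{q}{\sinh q}\simeq2c\,e^{-c}\,.
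\label{light}
\ee

\subsection{Quark-lepton unification on the orbifold}

\subsubsection{Fermions and their parities}

As in Ref.~\cite{Hung}, a family consists of
\be
\Psi^{\{L\}}=(4,2,1,2)\,,\qquad\Psi^{\{R\}}=(4,1,2,2)\,.
\ee
Let $T={\rm diag}(1,1,1,-3)$ and $S=T/3$. The electric charge is $Q=T_{3L}+T_{3R}+T_{3H}+S$. We write $\tau_R=2T_{3R}$ and $\tau_H=2T_{3H}$. Each multiplet contains the four weak doublets listed in Table~\ref{tab1}.

Reference \cite{Hung} gives left-handed zero modes to all of $\Psi^{\{L\}}$. Besides producing the unwanted fermions, this gives the conventional quark and lepton doublets the hypercharges $-1/6$ and $-1/2$. In the Standard Model (SM) the two left-handed doublets have hypercharges of opposite sign. Taken literally, that assignment gives the quarks $V+A$ currents.

One choice of parities solves both problems. With $P={\rm diag}(-1,-1,-1,+1)$ acting on the $SU(4)$ index, we impose
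\begin{subequations}
\label{par}
\begin{align}
\Psi^{\{L,R\}}(-y)&=\mp\gamma_5\,P\,\Psi^{\{L,R\}}(y)\,,\\
\Psi^{\{L,R\}}(2L-y)&=\mp\gamma_5\,\tau_H\,\Psi^{\{L,R\}}(y)\,.
\end{align}
\end{subequations}
Thus $SU(4)$ is broken to $SU(3)\otimes U(1)_S$ at $y=0$, and $SU(2)_H$ is broken to $U(1)_H$ at $y=L$.

\begin{table}
\caption{\label{tab1}Parities at $(0,L)$ of the left-handed part of $\Psi^{\{L\}}$, and the resulting zero modes. For $\Psi^{\{R\}}$ the chiralities are interchanged.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Doublet&Charges&$S$&$(P,\tau_H)$&Zero mode\\ \hline
$(\nu,l)$&$0,\,-1$&$-1$&$(+,+)$&left\\
$(d^c,u^c)$&$1/3,\,-2/3$&$1/3$&$(-,-)$&right\\
$(\tilde U,\tilde D)$&$4/3,\,1/3$&$1/3$&$(-,+)$&none\\
$(\tilde l_u,\tilde l_d)$&$-1,\,-2$&$-1$&$(+,-)$&none
\end{tabular}
\end{ruledtabular}
\end{table}

A right-handed $(d^c,u^c)$ is the conjugate of a left-handed $(u,d)$. The zero modes of the two multiplets are therefore exactly one SM family and one $\nu_R$. Every unconventional fermion is vector-like, with a mass that does not come from electroweak breaking.

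Among parities built from $P$ and $\tau_H$, this choice is unique up to exchanging the ends. Each parity must distinguish the first two rows of Table~\ref{tab1}, which excludes $1$ and $P\tau_H$. The two ends must also differ, since otherwise all four rows have zero modes.

\subsubsection{Anomalies and the breaking to the SM}

At each end a bulk fermion contributes half the anomaly of the chirality which is even there, whatever its bulk mass \cite{anom}. The two multiplets have the same $SU(4)\otimes SU(2)_H$ content and opposite parities. All their anomalies therefore cancel, except those with two $SU(2)_L$ or two $SU(2)_R$ gauge fields.

Let ${\cal A}$ be the anomaly density of a left-handed $SU(2)_L$ doublet of unit charge, minus that of a left-handed $SU(2)_R$ doublet. Traces over the $(4,2)$ of $SU(4)\otimes SU(2)_H$ give $\frac12{\rm Tr}(PS)=-2$ and $\frac12{\rm Tr}(\tau_HT_{3H})=2$. The gauge variation of the effective action is then, per family,
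\be
\delta\Gamma=\int d^4x\,\bigl[-2\alpha_S{\cal A}|_{y=0}+2\alpha_H{\cal A}|_{y=L}\bigr]\,.
\label{anomaly}
\ee

We cancel it by inflow. Add a bulk $U(1)'$ under which no matter field is charged. Give it a Chern-Simons coupling to $SU(2)_{L,R}$ of integer level, with variation $2\alpha'{\cal A}|_0-2\alpha'{\cal A}|_L$ per family. Impose $A'_\mu=A^S_\mu$ at $y=0$ and $A'_\mu=A^{3H}_\mu$ at $y=L$. Gauge transformations must then satisfy $\alpha'=\alpha_S$ at one end and $\alpha'=\alpha_H$ at the other, so the total variation vanishes.

Of these three abelian fields, one combination remains massless. It couples to $S+T_{3H}$, which equals $(B-L)/2$ on the zero modes. The background $\Phi_R$ introduced below breaks $SU(2)_R$ to $U(1)_R$. A $(1,1,2,2)$ scalar at $y=0$ completes the breaking to hypercharge, and lets $\tilde D$ decay through a small mixing with $d^c$.

No vacuum expectation value carries $S$, which equals $-(B+L)$ on the zero modes. Majorana masses are thus forbidden in perturbation theory, and the neutrinos are Dirac particles. We also impose conservation of $\Psi$ number, so that $B$ and $L$ are separately conserved. As in Ref.~\cite{BH}, the gauge leptoquarks connect conventional fermions only to unconventional ones. The gauge couplings are taken to be independent.

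\subsection{The link between quark and lepton wave functions}

The bulk masses come from background scalars which are odd at both ends and couple equally to all families. As in Ref.~\cite{Hung}, we assume their directions in group space and which multiplet each couples to.

For a quartic potential, the ground state of such a scalar obeys $\phi''\propto-\phi(v^2-\phi^2)$ with $0\le\phi<v$ \cite{GGH}. It has no node, is symmetric about $L/2$, and is concave. Its shape ranges from a sine (thick walls) to a constant (thin walls).

\subsubsection{The role of $\Phi_H=(1,1,1,3)$}

This field gives $\Psi^{\{L\}}$ the mass $h(y)\tau_H$, with $h\ge0$. By Eq.~(\ref{Wdef}) and Table~\ref{tab1}, both conventional doublets have $W'=h$. They share a single wave function $\xi_D$, which will cancel from all mass ratios. Both unconventional doublets have $W'=-h$, so their masses are at least $M_c/2$.

\subsubsection{The roles of $\Phi_S$, $\Sigma$ and $\Phi_R$}

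The multiplet $\Psi^{\{R\}}$ couples to $\Phi_S=(1,1,1,1)$, $\Sigma=(15,1,1,1)$ and $\Phi_R=(15,1,3,1)$. Its mass is
\be
m(y)=m_S(y)+m_\Sigma(y)\,T-X'(y)\,T\,\tau_R\,,
\label{mR}
\ee
with $X(0)=0$. For now we assume only that $\Phi_R$ has no node and is bounded:
\be
0\le X'(y)\le K\,.
\label{nodeless}
\ee

Define $W_q=\int_0^y(m_S+m_\Sigma)$ and $W_l=-\int_0^y(m_S-3m_\Sigma)$. We label each $SU(2)_L$-singlet zero mode by the heaviest fermion of its sector. Equation (\ref{Wdef}) gives
\begin{subequations}
\label{Ws}
\begin{align}
W_t&=W_q+X\,,& W_b&=W_q-X\,,\\
W_\tau&=W_l+3X\,,& W_\nu&=W_l-3X\,.
\end{align}
\end{subequations}
Hence $\xi_\nu/\xi_\tau\propto(\xi_b/\xi_t)^3$ at every $y$. The Pati-Salam factor of three has become an exponent.

The $SU(4)$ structure of $\Phi_R$ is needed. A nodeless $(1,1,3,1)$ would give $\xi_\nu/\xi_\tau\propto\xi_t/\xi_b$. With the Higgs field placed as below, a light $b$ would then imply a neutrino heavier than the $\tau$.

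The mass (\ref{mR}) and the parity at $y=0$ both respect $SU(2)_H$. Each unconventional singlet therefore has the same $W$ as its $SU(2)_H$ partner. In particular, the singlet $\tilde D$ has $W=W_t$. From now on $M$ denotes its lowest mass.

Besides the general case, we consider two scenarios.

\begin{itemize}
\item Scenario I: $m_S+m_\Sigma=0$, so that the $SU(2)_R$-singlet mass acts on the fourth color only. Also, $m_S$ and $X'$ have a common symmetric concave shape, otherwise arbitrary. This alignment takes the place of the condition $f_Hv_H=f_\Sigma\sigma$ of Ref.~\cite{Hung}.

\item Scenario II: there is no alignment, and the walls are thin.
\end{itemize}

In both scenarios the data will require $W_b$, $W_\tau$ and $W_\nu$ to decrease. By Eq.~(\ref{heavy}), $\tilde D$ is then the only type of unconventional fermion below $M_c/2$.

\section{Mass scales and their implications}

\subsection{Coupling to the Higgs field}

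We place the Higgs field $H=(1,2,2,1)$ at $y=0$. It couples through $k_1\bar\Psi^{\{L\}}H\Psi^{\{R\}}+k_2\bar\Psi^{\{L\}}\tilde H\Psi^{\{R\}}$, where the family matrices $k_{1,2}$ may differ for quarks and leptons. To leading order in the electroweak scale, the mass matrices are
\be
{\cal M}_f=\Lambda_f\,\bar{\cal M}_f\,,\qquad
\Lambda_f=\Lambda_0\,L\,\xi_D(0)\,\xi_f(0)\,,
\ee
with $f=t,b,\tau,\nu$. If the two vacuum values in $H$ are unequal, the four dimensionless matrices $\bar{\cal M}_f$ are independent. They can accommodate the family hierarchies and mixings, which we do not try to explain.

Our exact results concern the ratios
\be
\epsilon=\frac{\Lambda_b}{\Lambda_t}\,,\qquad
r=\frac{\Lambda_\tau}{\Lambda_t}\,,\qquad
\eta=\frac{\Lambda_\nu}{\Lambda_\tau}\,.
\ee
To convert them to masses we follow Ref.~\cite{Hung} and take the largest singular values $\kappa_f$ of the $\bar{\cal M}_f$ to be equal. Then $\epsilon=m_b/m_t$, $r=m_\tau/m_t$ and $\eta=m_\nu/m_\tau$, where $m_\nu$ is the largest neutrino mass. For one family with $k_1=k_2$, the important equalities $\kappa_b=\kappa_t$ and $\kappa_\nu=\kappa_\tau$ are automatic.

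\subsection{A bound for arbitrary profiles}

Here $W_q$, $W_l$ and $h$ are arbitrary, and $X$ obeys only Eq.~(\ref{nodeless}). Define
\be
w(y)=\frac{\xi_b}{\xi_t}=\epsilon\,e^{2X(y)}\,,\qquad
N(y)=\int_0^y\xi_t^2\,dy'\,.
\ee
The function $w$ is nondecreasing. Since $\int\xi_t^2w^2=\int\xi_t^2=1$, we have $w(0)\le1\le w(L)$.

We start with the leptons. Normalization and Eq.~(\ref{Ws}) give
\be
1=\int_0^L\xi_\nu^2\,dy=\eta^2\int_0^L\xi_\tau^2e^{12X}dy
\le\eta^2\Bigl[\frac{w(L)}{\epsilon}\Bigr]^6 .
\ee
Therefore
\be
w(L)\ge V\equiv\epsilon\,\eta^{-1/3}\,.
\label{V}
\ee

For the quarks we insert $g=N/\xi_t$ in Eq.~(\ref{ray}). Trial functions of this kind are familiar from weighted Hardy inequalities \cite{Muck}. We have $g(0)=0$ and $g'-W_t'g=\xi_t$, so the numerator equals one. Using the Cauchy-Schwarz inequality and $\int\xi_b^2=1$,
\be
\frac1{M^2}\ge\int_0^L\frac{N^2}{\xi_t^2}\,dy
\ge\Bigl(\int_0^LNw\,dy\Bigr)^2 .
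\ee
The unknown function $N$ can be eliminated, because
\be
1-N(y)=\int_y^L\frac{\xi_b^2}{w^2}\,dy'\le\frac1{w(y)^2}\,.
\ee
It follows that
\be
\frac1M\ge\int_{w\ge1}\Bigl(w-\frac1w\Bigr)dy\,.
\label{master}
\ee

Equation (\ref{nodeless}) says that $w'\le2Kw$. The integrand is thus at least $(1-w^{-2})\,w'/2K$, and
\be
\frac1M\ge\frac1{2K}\int_1^{w(L)}\!\Bigl(1-\frac1{w^2}\Bigr)dw
=\frac{[w(L)-1]^2}{2K\,w(L)}\,.
\label{wL}
\ee
The right-hand side increases with $w(L)$. For $V>1$, which the data amply satisfy, Eq.~(\ref{V}) then gives
\be
M\le\frac{2K\,V}{(V-1)^2}\,,\qquad
V=\frac{\Lambda_b}{\Lambda_t}\Bigl(\frac{\Lambda_\tau}{\Lambda_\nu}\Bigr)^{1/3}.
\label{bound}
\ee
Equation (\ref{wL}) also implies $w(L)<2+2K/M$, and hence
\be
\Lambda_\nu>\Lambda_\tau\Bigl(\frac{\Lambda_b}{\Lambda_t}\Bigr)^3
\Bigl[\frac{M}{2(K+M)}\Bigr]^3 .
\label{cubic}
\ee
A light neutrino requires a light unconventional quark, whatever the profiles.

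The bound is nearly saturated. Take $W_q=0$ and $X=Ky$ with $KL>1$, and let $W_l'$ be a large negative constant. Then $\epsilon=e^{-KL}$ and $\eta\to\epsilon^6$, so $V\to e^{KL}$. Since $q<KL$ in Eq.~(\ref{light}), we have $M>K/\sinh KL>2Ke^{-KL}$. The function of $V$ in Eq.~(\ref{bound}) thus cannot be lowered by more than the factor $(1-1/V)^2$. At the physical value $V\simeq50$ this is $4\%$.

\subsection{Scenario I: the neutrino mass from $m_t$, $m_b$ and $m_\tau$}

Let $z=y/L$. Write the common shape as $s(z)\ge0$, normalized by $\int_0^1s\,dz=1$, and put $\sigma(z)=\int_0^zs$. Equation (\ref{Ws}) becomes
\be
W_{t,b}=\pm x\sigma\,,\quad W_\tau=-u\sigma\,,\quad W_\nu=-(u+6x)\sigma\,,
\ee
with two constants $x$ and $u$. A mode with $W=c\sigma$ has $\xi(0)^{-2}=L\,I(c)$, where
\be
I(c)=\int_0^1e^{-2c\sigma(z)}dz\,.
\ee
The symmetry $\sigma(1-z)=1-\sigma(z)$ gives $I(-c)=e^{2c}I(c)$. Therefore
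\be
\epsilon=e^{-x}\,,\quad
r^2=e^{-2u}\frac{I(x)}{I(u)}\,,\quad
\eta^2=\epsilon^{12}\frac{I(u)}{I(\lambda u)}\,,
\label{exact}
\ee
with $\lambda=1+6x/u$. The first equation fixes $x$ independently of the shape. We now show that the other two depend on the shape only weakly.

Consider $u$ first. We have $r^2=I(x)/I(-u)$, and $I(-u)$ increases with $u$. The observed $r<\epsilon$ thus implies $u>x$. Next, $-d\ln I/dc$ is twice the mean of $\sigma$ with weight $e^{-2c\sigma}$. This mean equals $1/2$ at $c=0$ and decreases with $c$. So $0\le\ln[I(x)/I(u)]\le u-x$, and Eq.~(\ref{exact}) gives
\be
\ln\frac1r\le u\le2\ln\frac1r-x\,.
\label{ubound}
\ee

To bound $I(u)/I(\lambda u)$ we use two properties of the shape:
\begin{subequations}
\begin{align}
\sigma(tz)&\ge t^2\sigma(z)\,,&&0\le t\le1\,,\label{s1}\\
\sigma(tz)&\le t\,\sigma(z)\,,&&0\le t\le\tfrac12\,.\label{s2}
\end{align}
\end{subequations}
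The first follows by integrating $s(tz)\ge t\,s(z)$, which holds for any nonnegative concave $s$. For the second, $s$ is nondecreasing on $[0,\frac12]$, so $\sigma$ is convex there. This proves Eq.~(\ref{s2}) for $z\le\frac12$. It also shows that $\sigma(z)\le z$ below $z=\frac12$, and by symmetry $\sigma(z)\ge z$ above. For $z>\frac12$ we then have $\sigma(tz)\le tz\le t\sigma(z)$.

For $\lambda\ge2$, Eq.~(\ref{s2}) gives
\be
I(\lambda u)\ge\frac1\lambda\int_0^1e^{-2u\lambda\sigma(z/\lambda)}dz\ge\frac{I(u)}{\lambda}\,.
\ee
In the other direction, Eq.~(\ref{s1}) shows that $\lambda\sigma(z/\sqrt\lambda)$ is at least $\sigma(z)$ for $z\le1$, and at least $z^2$ for $1\le z\le\sqrt\lambda$. Hence
\begin{align}
I(\lambda u)&=\frac1{\sqrt\lambda}\int_0^{\sqrt\lambda}e^{-2u\lambda\sigma(z/\sqrt\lambda)}dz\nonumber\\
&\le\frac1{\sqrt\lambda}\Bigl[I(u)+\frac{e^{-2u}}{4u}\Bigr]
\le\frac{1+\delta}{\sqrt\lambda}\,I(u)\,,
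\end{align}
where $\delta=e^{-2u}/[2(1-e^{-u})]$. The last step uses $I(u)\ge\int_0^{1/2}e^{-2uz}dz$.

Inserting both inequalities in Eq.~(\ref{exact}), we find for every symmetric concave wall
\be
\Lambda_\nu=C\,\Lambda_\tau\Bigl(\frac{\Lambda_b}{\Lambda_t}\Bigr)^6,\qquad
\frac{\lambda^{1/4}}{\sqrt{1+\delta}}\le C\le\lambda^{1/2}\,.
\label{sixth}
\ee

The same inputs also fix $ML$ to within a factor of two. For $z\le\frac12$, the value of $w$ at $y=L(1-z)$ is $e^{x[1-2\sigma(z)]}\ge e^{x(1-2z)}$. Equation (\ref{master}) then gives $1/(ML)\ge(\cosh x-1)/x$.

Conversely, any $g$ with $g(0)=0$ satisfies $\xi_tg=\int_0^y\xi_t\,(g'-W_t'g)\,dy'$. The Cauchy-Schwarz inequality and Eq.~(\ref{ray}) then give
\be
\frac1{M^2}\le\int_0^L\frac{dy}{\xi_t^2}=\Bigl[\frac{L\,I(x)}{\epsilon}\Bigr]^2 .
\ee
By Eq.~(\ref{s1}), $\sigma\ge2z^2$ for $z\le\frac12$, and $\sigma\ge\frac12$ beyond. So $I(x)\le\sqrt{\pi/16x}+\epsilon/2$, and
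\be
\frac{\epsilon}{\sqrt{\pi/16x}+\epsilon/2}\le ML\le\frac{x}{\cosh x-1}\,.
\label{Mwin}
\ee

\subsection{Scenario II: the correlation in closed form}

For thin walls, write $W_t=c_ty/L$ and $W_f=-c_fy/L$ for $f=b,\tau,\nu$. Equation (\ref{Ws}) becomes $c_\nu=c_\tau+3(c_t+c_b)$. With $F(c)=[2c/(1-e^{-2c})]^{1/2}$, the ratios are
\be
\epsilon=\frac{F(-c_b)}{F(c_t)}\,,\quad
r=\frac{F(-c_\tau)}{F(c_t)}\,,\quad
\eta=\frac{F(-c_\nu)}{F(-c_\tau)}\,.
\label{thin}
\ee
Given $ML$, Eq.~(\ref{light}) fixes $c_t$. The first two equations fix $c_b$ and $c_\tau$, and the third gives the neutrino mass. Dropping exponentially small terms,
\be
\Lambda_\nu\simeq\Lambda_\tau\sqrt{\frac{c_\nu}{c_\tau}}\,
\Bigl[\frac{\Lambda_b}{\Lambda_t}\,\frac{ML}{2\sqrt{c_tc_b}}\Bigr]^3 .
\label{cubelaw}
\ee
Up to logarithms, the neutrino mass grows as the cube of the unconventional quark mass.

\subsection{Numerical values}

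We match at $100$ TeV, where the SM running masses are \cite{HZ}
\be
m_t=123.77(85)\,,\quad m_b=1.908(21)\,,\quad m_\tau=1.784
\ee
in GeV. Thus $\epsilon=0.01542$ and $r=0.01441$.

Below this scale the ratio of lepton Yukawa couplings runs as $d\ln(y_\nu/y_\tau)/d\ln\mu\simeq3g_Y^2/16\pi^2$, which lowers it by $1.8\%$ at $M_Z$. With $m_\tau(M_Z)=1.729$ GeV \cite{HZ}, the physical neutrino mass is $m_\nu=\eta\times1.70$ GeV.

In Scenario I we have $x=4.172$ and $\epsilon^6=1.34\times10^{-11}$. Equation (\ref{ubound}) gives $4.239<u<4.307$. Then $6.81<\lambda<6.91$ and $\delta\simeq10^{-4}$, so $1.61<C<2.63$. Equations (\ref{sixth}) and (\ref{Mwin}) become
\be
m_\nu=0.037\text{--}0.060\ {\rm eV}\,,\qquad
\frac{M}{M_c}=0.022\text{--}0.042\,.
\label{window}
\ee
The errors on the inputs move $m_\nu$ by about $8\%$. Matching at $10$ TeV would raise it by about $14\%$ \cite{AHS}.

For Scenario II, Table~\ref{tab2} evaluates Eqs.~(\ref{light}) and (\ref{thin}). Equation (\ref{cubelaw}) reproduces its entries to $4\%$.

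\begin{table}
\caption{\label{tab2}The correlation between the lightest unconventional quark and the neutrino for thin walls. The fourth row is the thin-wall limit of Scenario I.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$c_t$&$c_b$&$c_\tau$&$M/M_c$&$m_\nu$ (eV)\\ \hline
3.00&4.36&4.43&0.096&1.1\\
3.50&4.27&4.35&0.068&0.32\\
4.00&4.20&4.27&0.047&0.092\\
4.17&4.17&4.25&0.041&0.060\\
4.24&4.16&4.24&0.039&0.050\\
4.50&4.13&4.21&0.032&0.026
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Implications and limitations}

Oscillation data require $m_\nu\gtrsim0.050$ eV \cite{nufit}, and cosmology favors a value close to this minimum \cite{DESI}. The consequences are as follows.

\begin{itemize}
\item Arbitrary profiles: for $m_\nu=0.050$ eV, Eq.~(\ref{bound}) gives $M\le0.042\,K$. The laboratory limit of $0.45$ eV \cite{KATRIN} alone gives $M\lesssim0.09\,K$.

\item Scenario I: the window (\ref{window}) contains $0.050$ eV, whereas the $0.07$--$1$ eV range of Ref.~\cite{Hung} lies above it. For $M_c=100$ TeV, there are three vector-like singlet quarks of charge $\pm1/3$ between about $2.2$ and $4.2$ TeV. Pair-production searches limit one such quark to above $1.2$--$1.6$ TeV \cite{LHC}.

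\item Scenario II: $m_\nu=0.050$ eV gives $M=0.039\,M_c$. It also gives $c_t=c_b$ to $2\%$, so the data by themselves select nearly the alignment of Scenario I.
\end{itemize}

These statements have three limitations.

First, the backgrounds were chosen with the oscillation data known, so the agreement in Scenario I is a postdiction. The new prediction is $M/M_c$. The scale $M_c$ itself is not determined.

Second, unequal $\kappa_f$ would multiply $m_\nu$ in Scenario I by $(\kappa_\nu/\kappa_\tau)(\kappa_t/\kappa_b)^6$, apart from a small change in $C$. The ratio $\kappa_\tau/\kappa_t$ enters only through $u$. For thin walls, changing it by a factor of three changes $m_\nu$ by less than $20\%$.

Third, we have not computed radiative corrections in five dimensions, and the remaining remarks are only estimates. The $\nu_R$ has a bulk mass of about $29/L$, and loops could carry its quantum numbers to the Higgs boundary through lighter states. Paths containing a charged boson or two $\Psi^{\{L\}}$ lines gain no exponential advantage if the boson bulk masses and $2h$ exceed this value. There remains a two-loop graph, similar to that of Ref.~\cite{BabuHe}, in which $W_R$ exchange turns $\nu_R$ into $\tau_Rt_R\bar b_R$. On dimensional grounds,
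\be
\delta y_\nu\sim\frac{3g_R^2\,y_ty_by_\tau}{(16\pi^2)^2\,(M_{W_R}L)^2}\,.
\ee
This equals the tree-level coupling for $M_{W_R}L$ of order $10^2$. The numerical values of $m_\nu$ above thus need a $W_R$ bulk mass of several hundred times $1/L$, near the five-dimensional cutoff.

Neither the alignment nor the factor three in Eq.~(\ref{Ws}) is protected from loops. A $1\%$ change in that factor moves $m_\nu$ by about $25\%$. The bound (\ref{bound}) is less sensitive. It moves by $8\%$ under the same change, and additional contributions to $m_\nu$ cannot weaken it unless they cancel the tree-level term.

\section{Summary}

We have rebuilt the five-dimensional quark-lepton mass unification of Ref.~\cite{Hung} with the same fermion multiplets, and have derived its tree-level mass relations analytically.

\begin{itemize}
\item Breaking $SU(4)_{\rm PS}$ at one end of the interval and $SU(2)_H$ at the other leaves exactly the SM fermions and $\nu_R$, with the correct chiralities. The localized anomalies are cancelled by inflow, and the neutrinos are Dirac particles.

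\item The unconventional fermions are vector-like, which removes the conflict with Higgs production.

\item The correlation between the neutrino and the unconventional fermions becomes the inequality (\ref{bound}). It holds for every nodeless $SU(2)_R$-breaking profile and is optimal to $4\%$. For thin walls it becomes the cubic law (\ref{cubelaw}).

\item With one alignment condition, $m_\nu=C\,m_\tau(m_b/m_t)^6$ with $1.61<C<2.63$ for every symmetric concave wall. The top, bottom and tau masses then give a neutrino mass scale of $0.037$--$0.060$ eV, and a vector-like quark at $2$--$4\%$ of the compactification scale.
\end{itemize}

\end{document}
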